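\documentclass{article}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{A Short Proof That the Stretch Factor of the\\ Delaunay Triangulation Is Less Than 1.998}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stretch factor of a Delaunay triangulation is the largest factor by which the distance between two vertices grows when travel is restricted to the edges. Xia proved that it is less than $1.998$, by establishing this bound for chains of disks. Mo, Cheng, and Ding recently lowered the bound to $1.5949$. Both proofs are long and end in a computer verification.

We give a short proof of Xia's theorem for arbitrary chains, with the constant $9/5+\pi/20<1.96$, that can be checked entirely by hand. A single random threshold selects a path through the chain. A potential function in closed form reduces the bound on the expected length of this path to one elementary trigonometric inequality.
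\end{abstract}

\section{Introduction}\label{sec:intro}

A triangulation of a finite planar point set $S$ is a {\em Delaunay triangulation} if no point of $S$ lies inside the circumcircle of any of its triangles. Give each edge its Euclidean length. The {\em stretch factor} is the least $t$ such that any two points $u,v\in S$ are joined by a path of length at most $t\,||uv||$.

The worst-case stretch factor is not known exactly. Chew's lower bound of $\pi/2$~\cite{chew} was raised to $1.5846$ by Bose et al.~\cite{bose} and to $1.5932$ by Xia and Zhang~\cite{xz}. Dobkin, Friedman, and Supowit~\cite{dfs} proved an upper bound of about $5.08$, and Keil and Gutwin~\cite{kg} reduced it to about $2.42$. Xia~\cite{xia} obtained $1.998$ from a more general theorem on chains of disks. That proof combines an induction with several geometric cases, a separate study of an extremal chain, and four inequalities verified by a program. In 2026, Mo, Cheng, and Ding~\cite{mcd} reached $1.5949$ with a numerically optimized potential function, certified by interval arithmetic on about a million boxes.

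In this paper we prove Xia's theorem in full, with a slightly smaller constant, and without a computer. The notation in the statement is defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $\lambda=9/5+\pi/20=1.957\ldots$. Every chain of disks $\cO$ with terminals $u,v$ satisfies
\begin{equation}\label{eq:main}
|P_{\cO}(u,v)|\le\lambda\,|D_{\cO}(u,v)|.
\end{equation}
In particular, the stretch factor of every chain is less than $1.998$.
\end{theorem}

\begin{corollary}\label{cor:main}
Every Delaunay triangulation of a finite planar point set has stretch factor at most $\lambda<1.998$.
\end{corollary}

Our constant is weaker than that of~\cite{mcd}; the gain is in the simplicity of the proof. Both~\cite{xia} and~\cite{mcd} follow the {\em shortest} path, and so must keep track of how the distances to the two sides of the chain compare. We instead bound the expected length of an explicit {\em random} path. This expectation is a sum of terms that each involve one disk or two consecutive disks, so no information about earlier disks has to be carried along.

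Several ingredients are borrowed. Chains, their splitting at obstructions, amortization by a potential, and differentiation along the circles through two fixed points all come from Xia~\cite{xia}. Charging length to progress along $\overline{uv}$ with a telescoping potential, in steps that alternately move a chord and a disk, is the framework of Mo, Cheng, and Ding~\cite{mcd}, whose term ``gate'' we adopt. Choosing a side of each circumcircle by a local rule is familiar from routing~\cite{routing}, and coupling many choices through one random threshold is a standard rounding device. What we add is the particular random path, the potential that pays for it, and the inequality in Lemma~\ref{lem:trig}. No result of these papers is assumed.

Section~\ref{sec:prelim} defines chains and reduces the theorem to straight ones. Section~\ref{sec:overview} introduces the random path and the potential, and derives Theorem~\ref{thm:main} and Corollary~\ref{cor:main} from three lemmas. Two of these are proved in Sections~\ref{sec:gate} and~\ref{sec:trig}. Section~\ref{sec:concl} has closing remarks.

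\section{Preliminaries}\label{sec:prelim}

We write $||pq||$ for the length of the segment $\overline{pq}$, and $|P|$ for the length of a path or arc $P$. The first two definitions are those of~\cite{xia}, except that a disk may occur more than once in a chain.

\begin{definition}\label{def:chain}
A {\em chain} is a sequence $\cO=(O_1,\ldots,O_n)$ of closed disks with the following properties. (1)~Consecutive disks intersect, and neither contains the other. (2)~For $1<i<n$, the two {\em connecting arcs} $\partial O_i\cap O_{i-1}$ and $\partial O_i\cap O_{i+1}$ are disjoint except possibly for common endpoints. The circles $\partial O_i$ and $\partial O_{i+1}$ meet in points $a_i,b_i$, which coincide if the disks are tangent. The segment $G_i=\overline{a_ib_i}$ is the $i$th {\em gate}.

{\em Terminals} of $\cO$ are points $u\in\partial O_1$ and $v\in\partial O_n$ such that, if $n>1$, $u$ is not interior to $O_2$ and $v$ is not interior to $O_{n-1}$. Put $a_0=b_0=u$ and $a_n=b_n=v$, and treat $\{u\}$ and $\{v\}$ as the missing connecting arcs of $O_1$ and $O_n$. Between the two connecting arcs of $O_i$ lie two arcs $A_i$ and $B_i$, possibly single points. Names are chosen so that $A_i$ runs from $a_{i-1}$ to $a_i$ and $B_i$ runs from $b_{i-1}$ to $b_i$.
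\end{definition}

\begin{definition}\label{def:paths}
$P_{\cO}(u,v)$ is a shortest path from $u$ to $v$ in the graph whose edges are the arcs $A_i$, the arcs $B_i$, and the gates $G_i$. $D_{\cO}(u,v)$ is a shortest polyline $p_0p_1\ldots p_n$ with $p_0=u$, $p_n=v$, and $p_i\in G_i$ for $0<i<n$. The {\em stretch factor} of $\cO$ is the supremum of $|P_{\cO}(u,v)|/|D_{\cO}(u,v)|$ over all terminals for which the denominator is positive.
\end{definition}

Let $o_i$ be the center of $O_i$. If $a_i\ne b_i$, the line $a_ib_i$ bounds two open half-planes. We call the one into which the normal vector $o_{i+1}-o_i$ points the {\em front} of $G_i$, and the other its {\em rear}. The connecting arc $\partial O_i\cap O_{i+1}$ is the part of $\partial O_i$ in the closed front, and $\partial O_{i+1}\cap O_i$ is the part of $\partial O_{i+1}$ in the closed rear.

\begin{definition}
A chain with terminals $u\ne v$ is {\em straight} if the segment from $u$ to $v$ crosses $G_1,\ldots,G_{n-1}$ in this order, each from rear to front and at a point other than its endpoints. In this case $|D_{\cO}(u,v)|=||uv||$.
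\end{definition}

\begin{proposition}\label{prop:straight}
If (\ref{eq:main}) holds for all straight chains, then it holds for all chains.
\end{proposition}

\begin{proof}
We use induction on $n$. If $n=1$, either $u=v$ and both sides vanish, or the chain is straight. Let $n\ge2$.

Suppose that some shortest polyline has $p_j\in\{a_j,b_j\}$ with $0<j<n$. Cutting at $p_j$ gives admissible polylines for the chain $(O_1,\ldots,O_j)$ with terminals $u,p_j$ and the chain $(O_{j+1},\ldots,O_n)$ with terminals $p_j,v$. Join the shortest paths of these two chains. Wherever the result follows a connecting arc between $a_j$ and $b_j$, substitute the gate $G_j$, which is no longer. This gives a path in $\cO$, and (\ref{eq:main}) follows by induction.

So assume that no shortest polyline has this property. Then every gate has positive length. Also $u\notin\{a_1,b_1\}$, since otherwise we could take $p_1=u$, and likewise $v\notin\{a_{n-1},b_{n-1}\}$. If two gates $G_{i-1},G_i$ coincide, then $A_i$ and $B_i$ are points, and $o_i$ lies between $o_{i-1}$ and $o_{i+1}$. Deleting $O_i$ changes neither the other connecting arcs nor the two sides of (\ref{eq:main}), so induction applies again.

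In the remaining case, fix $0<i<n$. By Definition~\ref{def:chain}, the points $a_{i-1},b_{i-1}$ lie in the closed rear of $G_i$. By the preceding paragraph they are not both on the line $a_ib_i$. Hence $p_{i-1}$ lies in the open rear of $G_i$. Similarly, $p_{i+1}$ lies in its open front. Since $p_i$ is not an endpoint of $G_i$, minimality forces $p_i\in\overline{p_{i-1}p_{i+1}}$. This holds for all $i$, so the chain is straight.
\end{proof}

For a straight chain we use coordinates with $u=(0,0)$ and $v=(L,0)$, where $L>0$. The $x$-axis cuts each circle $\partial O_i$ into an upper and a lower arc, which meet at an {\em entry point} on the left and an {\em exit point} on the right. The entry point of $O_1$ is $u$. For $i>1$, the entry point of $O_i$ is in the rear of $G_{i-1}$, hence on the connecting arc $\partial O_i\cap O_{i-1}$. Symmetrically, the exit point of $O_i$ is on its other connecting arc. Since the connecting arcs do not overlap, we may assume that
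\begin{equation}\label{eq:order}
\mbox{$A_i$ runs clockwise within the upper arc, and $B_i$ runs counterclockwise within the lower arc.}
\end{equation}

\section{An Overview of the Proof of Theorem~\ref{thm:main}}\label{sec:overview}

Fix a straight chain. Let $O_i$ have radius $r_i$ and center $(c_i,-k_i)$, and put $s_i=k_i/r_i\in(-1,1)$. The larger $s_i$ is, the more of $O_i$ lies below the axis, and the more attractive its upper arc becomes.

Draw one number $\zeta$ uniformly from $(-1,1)$. On each disk $O_i$, follow $A_i$ if $\zeta<s_i$ and $B_i$ otherwise. Cross the gate $G_i$ whenever the choices on $O_i$ and $O_{i+1}$ differ, which happens with probability $|s_{i+1}-s_i|/2$. This always gives a path from $u$ to $v$. The shortest path is no longer than the average one, so
\begin{equation}\label{eq:mean}
|P_{\cO}(u,v)|\le\sum_{i=1}^{n}\Big(\frac{1+s_i}{2}|A_i|+\frac{1-s_i}{2}|B_i|\Big)
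+\sum_{i=1}^{n-1}\frac{|s_{i+1}-s_i|}{2}\,||a_ib_i||.
\end{equation}
We pay for these terms with a potential. Throughout, let
\[
\gamma=2-\pi/2,\qquad\mbox{so that}\qquad 0<\gamma<1/2\quad\mbox{and}\quad\lambda=\pi/2+0.9\,\gamma .
\]

\begin{definition}\label{def:potential}
A {\em state} $(O,a,b)$ consists of a disk $O$ with center $(c,-k)$ and radius $r>|k|$, a point $a$ on its closed upper arc, and a point $b$ on its closed lower arc. Put $s=k/r$ and $\varphi=\arcsin s$. Define $\theta\in[-\pi/2,\pi/2]$ and $\alpha\in[0,\pi]$ by writing the polar angles of $a$ and $b$ about the center as
\[
\theta+\alpha\in[\varphi,\ \pi-\varphi]\qquad\mbox{and}\qquad\theta-\alpha\in[-\pi-\varphi,\ \varphi],
\]
respectively. The {\em potential} of the state is
\begin{equation}\label{eq:phi}
\Phi(O,a,b)=r\Big(\alpha-\frac\pi2\Big)+k\theta-\gamma|k|\cdot
\begin{cases}\cos(\theta+\alpha)&\mbox{if }k\ge0,\\ \cos(\theta-\alpha)&\mbox{if }k\le0.\end{cases}
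\end{equation}
For $1\le i\le n$, let $\Phi_i^-=\Phi(O_i,a_{i-1},b_{i-1})$ and $\Phi_i^+=\Phi(O_i,a_i,b_i)$.
\end{definition}

Reflection in the $x$-axis exchanges the roles of $a$ and $b$, negates $k,s,\varphi,\theta$, and preserves $c,r,\alpha,\Phi$. It therefore suffices to compute with $k\ge0$.

The first property of the potential is that its drop on each disk pays for the arcs.

\begin{lemma}\label{lem:arcs}
For $1\le i\le n$, we have $\frac{1+s_i}{2}|A_i|+\frac{1-s_i}{2}|B_i|\le\Phi_i^--\Phi_i^+$.
\end{lemma}

\begin{proof}
We omit the index on $r_i,k_i$ and assume $k\ge0$. In terms of $\xi=\alpha+\theta$ and $\eta=\alpha-\theta$,
\[
\Phi=\frac{r+k}{2}\,\xi+\frac{r-k}{2}\,\eta-\frac{\pi r}{2}-\gamma k\cos\xi .
\]
By (\ref{eq:order}), moving from $(a_{i-1},b_{i-1})$ to $(a_i,b_i)$ lowers $\xi$ by $|A_i|/r$ and $\eta$ by $|B_i|/r$. So the first two terms drop by exactly the required amount. The last term does not increase, because $\xi$ decreases within $[\varphi,\pi-\varphi]\subseteq[0,\pi]$.
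\end{proof}

The second property is that the horizontal progress of the centers pays for the gates and for all other changes of potential.

\begin{lemma}[Proof in Section~\ref{sec:gate}]\label{lem:gate}
For $1\le i<n$,
\begin{equation}\label{eq:gate}
\Phi_{i+1}^--\Phi_i^++\frac{|s_{i+1}-s_i|}{2}\,||a_ib_i||\le\lambda(c_{i+1}-c_i).
\end{equation}
Moreover, $\Phi_1^-\le\lambda c_1$ and $-\Phi_n^+\le\lambda(L-c_n)$.
\end{lemma}

Lemma~\ref{lem:gate} is an integrated form of the following inequality.

\begin{lemma}[Proof in Section~\ref{sec:trig}]\label{lem:trig}
If $|\theta|\le\pi/2$, $0\le\alpha\le\pi$, and $\sin(\theta-\alpha)\le s\le\sin(\theta+\alpha)$, then
\begin{align*}
F(\theta,\alpha,s):={}&\sin\alpha+\Big(\frac\pi2-\alpha\Big)\cos\alpha-\theta\sin\theta
+\sin\alpha\,|\sin\theta-s\cos\alpha|\\
&+\gamma\big(\sin\theta\cos(\theta+\alpha)+s\sin\alpha\sin(\theta+\alpha)\big)\ \le\ \lambda\cos\theta .
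\end{align*}
\end{lemma}

The case $\theta=\alpha=\pi/2$, $s=0$ reads $2-\pi/2-\gamma\le0$. This explains both the last term of (\ref{eq:phi}) and the value of $\gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:straight} we may assume that the chain is straight. Apply Lemma~\ref{lem:arcs} to (\ref{eq:mean}), regroup, and apply Lemma~\ref{lem:gate}:
\begin{align*}
|P_{\cO}(u,v)|&\le\Phi_1^-+\sum_{i=1}^{n-1}\Big(\Phi_{i+1}^--\Phi_i^++\frac{|s_{i+1}-s_i|}{2}\,||a_ib_i||\Big)-\Phi_n^+\\
&\le\lambda c_1+\lambda\sum_{i=1}^{n-1}(c_{i+1}-c_i)+\lambda(L-c_n)=\lambda L=\lambda\,|D_{\cO}(u,v)|.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $u,v\in S$ be distinct. By subdividing $\overline{uv}$, we may assume that it contains no other point of $S$. If it is an edge, we are done. Otherwise, list the circumdisks of the triangles it crosses in order, merging consecutive equal disks. Consecutive circles then meet in the endpoints of an edge crossed by $\overline{uv}$, and these edges are distinct. The interior of a connecting arc lies inside a circumdisk, so each connecting arc joins two points of $S$ that are consecutive on its circle. The two connecting arcs of a disk have different chords, and hence do not overlap. Thus the disks form a chain $\cO$ with terminals $u,v$, and $|D_{\cO}(u,v)|=||uv||$.

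Every gate is an edge. Points of $S$ that are consecutive on a circumcircle are also joined by an edge, because the triangles with that circumcircle tile the convex hull of the points of $S$ on it. So each arc of $P_{\cO}(u,v)$ can be replaced by an inscribed path of edges, which is no longer. Theorem~\ref{thm:main} now gives the bound.
\end{proof}

\section{Proof of Lemma~\ref{lem:gate}}\label{sec:gate}

Fix $1\le i<n$. Move the center from $o_i$ to $o_{i+1}$ at unit speed, keeping $a=a_i$ and $b=b_i$ on the circle. This gives a family of states whose potential goes from $\Phi_i^+$ to $\Phi_{i+1}^-$. A prime denotes the derivative along this motion. If $o$ is the moving center, then
\[
a-b=2r\sin\alpha\,(-\sin\theta,\cos\theta),\qquad \frac{a+b}{2}=o+r\cos\alpha\,(\cos\theta,\sin\theta).
\]
The first identity shows that $\theta$ and $r\sin\alpha=||a_ib_i||/2$ are constant, and that $(\cos\theta,\sin\theta)$ is the unit normal of $G_i$ pointing to the right. Since the $x$-axis crosses $G_i$ from rear to front, this normal is the velocity of $o$. The second identity then gives $(r\cos\alpha)'=-1$. Together with $(r\sin\alpha)'=0$, this yields
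\[
c'=\cos\theta,\qquad k'=-\sin\theta,\qquad r'=-\cos\alpha,\qquad r\alpha'=\sin\alpha,\qquad rs'=s\cos\alpha-\sin\theta .
\]
As $k$ is an affine function of time, the motion splits into at most two intervals, with $k\ge0$ or $k\le0$ throughout each. On an interval with $k\ge0$, differentiating (\ref{eq:phi}) gives
\[
\Phi'=\sin\alpha+\Big(\frac\pi2-\alpha\Big)\cos\alpha-\theta\sin\theta
+\gamma\big(\sin\theta\cos(\theta+\alpha)+s\sin\alpha\sin(\theta+\alpha)\big).
\]
Also $\frac12||a_ib_i||\,|s'|=\sin\alpha\,|\sin\theta-s\cos\alpha|$. Since $a$ is above the axis and $b$ is below it, we have $\sin(\theta-\alpha)\le s\le\sin(\theta+\alpha)$. So Lemma~\ref{lem:trig} gives
\[
\Phi'+\tfrac12||a_ib_i||\,|s'|=F(\theta,\alpha,s)\le\lambda c' .
\]
By reflection, $\Phi'+\frac12||a_ib_i||\,|s'|\le\lambda c'$ also holds on an interval with $k\le0$. Integrating, and using $\int|s'|\ge|s_{i+1}-s_i|$, proves (\ref{eq:gate}).

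For the terminals, consider a single disk with $k\ge0$. If $a=b$ is its entry point, then $(\theta,\alpha)=(-\varphi,\pi)$. If $a=b$ is its exit point, then $(\theta,\alpha)=(\varphi,0)$. By (\ref{eq:phi}), $\Phi$ in the first case and $-\Phi$ in the second both equal
\[
r\Big(\frac\pi2-\varphi\sin\varphi+\gamma\sin\varphi\cos\varphi\Big)=r\,F(\varphi,0,\sin\varphi)\le\lambda r\cos\varphi .
\]
The same bound holds for $k\le0$ by reflection. Finally, $r\cos\varphi$ is the horizontal distance from the center to the entry or exit point. It equals $c_1$ for $O_1$ and $L-c_n$ for $O_n$. \qed

\section{Proof of Lemma~\ref{lem:trig}}\label{sec:trig}

We first remove the angles that occur outside sines and cosines, and then use convexity in $s$.

\begin{proposition}\label{prop:sandwich}
If $|\omega|\le\pi/2$ and $q=\cos\omega$, then
\[
(1-q)\Big(\frac\pi2+\gamma q\Big)\le\omega\sin\omega\le(1-q)\Big(\frac\pi2+(1-\gamma)q\Big).
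\]
\end{proposition}

\begin{proof}
The formula $\int_0^1dt/(1+2t\cos\omega+t^2)=\omega/(2\sin\omega)$ shows that $\omega\sin\omega=(1-q)g(q)$, where
\[
g(q)=\int_0^1\frac{2(1+q)}{(1-t)^2+2t(1+q)}\,dt .
\]
The integrand is concave in $q$, so on $[0,1]$ the function $g$ lies above its chord and below its tangent at $0$. It remains to note that $g(0)=\pi/2$, $g(1)=2=\pi/2+\gamma$, and $g'(0)=\int_0^1 2(1-t)^2(1+t^2)^{-2}\,dt=\pi/2-1=1-\gamma$.
\end{proof}

Write $C=\cos\theta$, $y=\sin\alpha$, and $z=\cos\alpha$, so that $C,y\in[0,1]$. The lower bound of Proposition~\ref{prop:sandwich} at $\omega=\theta$ and the upper bound at $\omega=\pi/2-\alpha$ give
\[
\frac\pi2-\theta\sin\theta\le\Big(\frac\pi2-\gamma\Big)C+\gamma C^2,\qquad
\sin\alpha+\Big(\frac\pi2-\alpha\Big)\cos\alpha\le\frac\pi2-(1-\gamma)y^2 .
\]
Hence $F\le(\pi/2-\gamma)C+R$, where
\[
R=\gamma C^2-(1-\gamma)y^2+y\,|\sin\theta-sz|+\gamma\big(\sin\theta\cos(\theta+\alpha)+sy\sin(\theta+\alpha)\big).
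\]
Since $\lambda=\pi/2+0.9\gamma$, it suffices to prove $R\le1.9\,\gamma C$. As $R$ is convex in $s$, we only need to check the two extreme values of $s$.

\medskip\noindent{\bf Case 1: $s=\sin(\theta-\alpha)$.}
Here $\sin\theta-sz=y\cos(\theta-\alpha)$ and $s\sin(\theta+\alpha)=\sin^2\theta-y^2$. Therefore
\[
R=\gamma C^2+\gamma Cz\sin\theta+y^2\big(|\cos(\theta-\alpha)|-(1-\gamma)-\gamma y\big).
\]
The quantity $|\cos(\theta-\alpha)|$ is at most $1$ and at most $y+C|z|$, so it is at most $(1-\gamma)+\gamma(y+C|z|)$. Using $y^2|z|=|z|(1-z^2)\le2/(3\sqrt3)<0.4$, we get
\[
R\le\gamma C\big(\cos\theta+|\sin\theta|+y^2|z|\big)\le\gamma C(\sqrt2+0.4)\le1.9\,\gamma C .
\]

\noindent{\bf Case 2: $s=\sin(\theta+\alpha)$.}
Put $x=|\cos(\theta+\alpha)|$. The subtraction formulas give $\sin\theta=sz-y\cos(\theta+\alpha)$ and $C=z\cos(\theta+\alpha)+sy$. Therefore
\[
R=\gamma C(C+s)+y^2x-\gamma yx^2-(1-\gamma)y^2 .
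\]
Since $y\ge y^2$, the last three terms add up to at most $-y^2(1-x)(1-\gamma-\gamma x)$. Since $1-\gamma\ge\gamma$, it follows that
\[
R\le\gamma\big(C(C+s)-y^2(1-x)^2\big).
\]
If $C+s\le1.9$, we are done. Otherwise $C$ and $s$ both exceed $0.9$, so $|\sin\theta|$ and $x$ are both less than $\sqrt{0.19}<0.44$. Then
\[
y=sC-\cos(\theta+\alpha)\sin\theta>0.81-0.19=0.62,
\]
and so $y(1-x)>0.62\cdot0.56>1/3$. Thus $y^2(1-x)^2>0.1\ge C(C+s-1.9)$, and again $R\le1.9\,\gamma C$. \qed

\section{Conclusions}\label{sec:concl}

We have shown by hand that chains of disks, and hence Delaunay triangulations, have stretch factor less than $1.96$. The proof also says where to find a short path. In a straight chain of $n$ disks the threshold $\zeta$ selects one of at most $n+1$ paths, and one of them has length at most $\lambda\,||uv||$.

The estimates in Section~\ref{sec:trig} were chosen for brevity, and any smaller constant in Lemma~\ref{lem:trig} would carry over to Theorem~\ref{thm:main}. One could also compare $\zeta$ with another function of $s_i$. We do not know how close a proof of this kind can come to the bound $1.5949$ of~\cite{mcd}.

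\end{document}
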